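\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\sa}{\chi_{\mathrm{sa}}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
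\numberwithin{equation}{section}

\begin{document}

\title{An Euler characteristic for differentially closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an integer-valued Euler characteristic on all definable sets of a differentially closed field of characteristic $0$, including those of infinite Morley rank. It is additive, multiplicative, invariant under definable bijections, and definable in families. It extends both the Euler characteristic of algebraic varieties and van den Dries's Fubini measure on the sets fiberable over the constants. Hence the Grothendieck ring of a differentially closed field is nontrivial: no definable set is in definable bijection with itself minus a point. The construction counts solutions of Euler--Lagrange equations in the complexified field of transseries.
\end{abstract}


\maketitle

\section{Introduction}\label{int}

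\noindent
The Euler characteristic of complex constructible sets is additive, multiplicative, and invariant under constructible bijections. Is there such an invariant for the solution sets of algebraic \emph{differential} equations and inequations?

Let $\U$ be a differentially closed field of characteristic $0$ with constant field $C$, and let $\Def(\U)$ be the category of its definable sets; parameters are allowed throughout. In \cite{Dr} van den Dries extends the Euler characteristic from the definable subsets of the powers $C^n$ to the category $\Def(C)^{\mathrm f}$ of sets fiberable over $C$. Such sets have finite Morley rank, so $\U$ itself is not among them, and neither is any differential variety of positive differential dimension. Here we treat all definable sets.

\begin{theorem}\label{thm}
There is a function $\chi\colon\Def(\U)\to\Z$ such that for all definable $X,Y$:
\begin{enumerate}
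\item[(i)] $\chi(X)=1$ if $X$ is a singleton, $\chi(X\cup Y)=\chi(X)+\chi(Y)$ if $X,Y\subseteq\U^n$ are disjoint, and $\chi(X\times Y)=\chi(X)\chi(Y)$;
\item[(ii)] $\chi(X)=\chi(Y)$ if there is a definable bijection $X\to Y$;
\item[(iii)] on any definable family $(X_a)$ the function $a\mapsto\chi(X_a)$ takes finitely many values, each on a set definable over the same parameters as the family;
\item[(iv)] if $f\colon X\to Y$ is definable and $Y$ has finite Morley rank, then
$$\chi(X)\ =\ \sum_j j\,\chi\big(\{y\in Y:\ \chi(f^{-1}(y))=j\}\big);$$
\item[(v)] $\chi$ is the usual Euler characteristic on Zariski constructible subsets of $\U^n$, and is the $\Z$-valued Fubini measure of \cite{Dr} on $\Def(C)^{\mathrm f}$.
\end{enumerate}
\end{theorem}

\noindent
In the language of Kraj\'{\i}\v{c}ek and Scanlon \cite{KS}, (i) and (ii) say that $\chi$ is a ring morphism from the Grothendieck ring $K_0(\U)$ onto $\Z$. To our knowledge it was not known whether this ring is nonzero. For other well-behaved structures, such as the $p$-adic fields, the Grothendieck ring is zero \cite{CH}.

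\begin{cor}\label{php}
$K_0(\U)\ne0$. If $X$ is definable and $f\colon X\to X$ is definable and injective, then $\chi\big(X\setminus f(X)\big)=0$, so $X\setminus f(X)$ is empty or infinite.
\end{cor}

\noindent
There are two obstacles. The first is the presence of nonconstant parameters. Taking the Euler characteristic of $X\cap C^n$ gives an invariant of bijections definable over $C$. But it assigns $0$ to the set defined by $y'=1$, which is a translate of $C$.

The second is that in infinite rank one cannot proceed fiber by fiber, as is done in \cite{Dr}. All fibers of $y\mapsto y'+y^2\colon\U\to\U$ are projective lines over $C$, of Euler characteristic $2$, whereas $\chi(\U)=1$. In fact $\Def(\U)$ has no Fubini measure with values in a nonzero ring (Proposition~\ref{nofub}). Thus the restriction on $Y$ in (iv) cannot be dropped.

\medskip\noindent
Our approach is variational. For a nonzero polynomial $Q$, the Euler characteristic of $\{y\in(\C^\times)^n: Q(y)\ne0\}$ is $(-1)^n$ times the number of critical points of
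\begin{equation}\label{master}
\lambda_1\log y_1+\cdots+\lambda_n\log y_n+\lambda_{n+1}\log Q(y)
\end{equation}
for generic $\lambda$. This number is the \emph{maximum likelihood degree}; see Orlik and Terao \cite{OT} for hyperplane arrangements, and Franecki and Kapranov \cite{FK} and Huh \cite{Hu} in general. For a differential polynomial $Q$ we turn this theorem into a definition. The $\lambda_j$ become differential indeterminates and \eqref{master} becomes a Lagrangian. The solutions of its Euler--Lagrange equations form a set of finite Morley rank, usually infinite. We count them in $\T[\ii]$, where $\T$ is the differential field of transseries, using the Euler characteristic that \cite{Dr} provides for discrete definable subsets of $\T^n$.

The key result is Proposition~\ref{cons}: this count is conserved when some of the $\lambda_j$ tend to $0$. It gives a deletion--restriction formula, from which additivity and invariance follow by formal arguments.

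Section~\ref{prelim} collects preliminaries. Sections~\ref{index} and~\ref{loc} develop two tools for counting transseries solutions: an index formula, and a localization theorem that allows us to discard solutions with unwanted exponentials. Section~\ref{crit} proves the conservation law, and Section~\ref{proof} the theorem. Section~\ref{last} has some consequences and remaining questions.

\subsection*{Notations and Terminology}
Differential fields have characteristic $0$ and one derivation $\partial$. We write $a'=\partial a$ and $a^\dagger=a'/a$, and ``d-'' abbreviates ``differentially''. For a tuple $a$ in an extension of a differential field $k$, $\ord(a/k)$ is the transcendence degree of $k\langle a\rangle$ over $k$.

A \emph{constructible set $X$ over $k$} is given by a quantifier-free formula in the language of differential rings with parameters in $k$, and $X(L)$ is the set it defines in an extension $L$ of $k$. It is \emph{finite-dimensional} if all its points, in all $L$, are d-algebraic over $k$. Their orders are then bounded, by compactness. The definable sets of $\U$ are constructible, and those of finite Morley rank are the finite-dimensional ones. Definable maps are piecewise d-rational.

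For valued differential fields we follow \cite{ADH}, including the notation $\preceq,\prec,\asymp,\sim$. The o-minimal Euler characteristic \cite[Ch.~4]{D} is denoted by $\sa$. For a finitely additive function $E$ and a $\Z$-valued function $h$ with finite image we set $\int h\,dE:=\sum_j jE\big(h^{-1}(j)\big)$.

In proving Theorem~\ref{thm} we may replace $\U$ by an elementary extension, so \emph{we assume that $\U$ is $\aleph_1$-saturated}.

\section{Preliminaries}\label{prelim}

\subsection*{Closed $H$-fields}
A \emph{pre-$H$-field} is an ordered differential field with a convex valuation ring $\mathcal O$ such that $a'>0$ for $a>\mathcal O$, and $a'\prec b^\dagger$ whenever $a\preceq1$ and $0\ne b\prec1$. A \emph{closed $H$-field} is a Liouville closed, $\omega$-free, newtonian $H$-field; $\T$ is an example. Let $K$ be a closed $H$-field, with constant field $C_K$ and maximal ideal $\fo$. We use the following facts.
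\begin{enumerate}
\item[(H1)] Every pre-$H$-field extends to a closed $H$-field, and extensions of closed $H$-fields are elementary \cite[Section 10.5 and Ch.~16]{ADH}.
\item[(H2)] $K$ has no proper d-algebraic $H$-field extension with constant field $C_K$ \cite[Theorem 16.0.3]{ADH}.
\item[(H3)] A definable $X\subseteq K^n$ is discrete iff its points in elementary extensions are d-algebraic over $K$, iff it is co-analyzable relative to $C_K$ \cite{ADHdim}.
\item[(H4)] The definable subsets of $C_K^n$ are semialgebraic, and their Euler characteristic extends to a Fubini measure $E$ on the discrete definable sets. It is unchanged in elementary extensions \cite[Sections 3--5]{Dr}.
\end{enumerate}
Explicitly, (H4) says that $E$ is additive and gives singletons the value $1$, and that for a definable map $f\colon X\to Y$ of discrete sets the function $h(y)=E\big(f^{-1}(y)\big)$ is definable with finite image and $E(X)=\int_Yh\,dE$. Identifying $K[\ii]$ with $K^2$, the set $X(K[\ii])$ is discrete for any finite-dimensional $X$ over $K[\ii]$.

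\begin{lemma}\label{bdd}
A discrete definable $X\subseteq K$ is bounded. If $X\subseteq\fo$, then $X\subseteq(-u,u)$ for some $u\in\fo$.
\end{lemma}
\begin{proof}
The first claim holds because $\{0\}\cup\{1/y: 0\ne y\in X\}$ is discrete by (H3). If the second fails, an elementary extension contains an element $b\prec1$, d-algebraic over $K$, with $|b|>\fo$. The value group of $K\langle b\rangle$ has finite rational rank over that of $K$ and contains an archimedean class below all those of $K$. So it has a least nonzero archimedean class, and $K\langle b\rangle$ is grounded. But $K\langle b\rangle$ is $\omega$-free by \cite[Theorem 13.6.1]{ADH}, hence ungrounded.
\end{proof}

\begin{lemma}\label{classes}
Let $X\subseteq K^n$ be discrete and definable, equipped with a definable equivalence relation, and let $h\colon X\to\Z$ be definable with finite image. If $\int_Dh\,dE=0$ for every class $D$, then $\int_Xh\,dE=0$.
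\end{lemma}
\begin{proof}
We use induction on the least $r$ such that some definable $Y\subseteq X$ meeting all classes is co-analyzable in $r$ steps. If $r=0$, there are only finitely many classes. Otherwise $Y$ is the union of a definable family $(Y_c)_{c\in C_K}$ of sets that are co-analyzable in $r-1$ steps. For $y\in X$, the $c$ such that $Y_c$ meets the class of $y$ form a nonempty semialgebraic set. The usual recipe for definable choice picks an element $c(y)$ of this set, depending only on the class of $y$. The inductive hypothesis applies to each fiber of $y\mapsto c(y)$. Now use (H4).
\end{proof}

\subsection*{Real and complex points}

\begin{lemma}\label{arch}
Let $k$ be an ordered field that is finitely generated as a field or as a differential field, and $a_1,\dots,a_n\in k$. Then some field embedding $k\to\R$ preserves the signs of $a_1,\dots,a_n$.
\end{lemma}
\begin{proof}
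First let $k=\Q(t,\alpha)$, with $t=(t_1,\dots,t_d)$ algebraically independent and $\alpha$ algebraic over $\Q(t)$. That the minimal polynomial of $\alpha$ has a root giving the $a_j$ their signs is a semialgebraic condition over $\Q$ satisfied by $t$. So it defines a subset of $\R^d$ with nonempty interior, and this set has a point with algebraically independent coordinates.

If $k=\Q\langle c\rangle$, put $k_r=\Q(c,\dots,c^{(r)})$. The transcendence degree of $k_{r+1}$ over $k_r$ is eventually constant, and from then on $k_{r+1}$ is generated over $k_r$ by the derivatives of a transcendence basis of $k_r$ over $k_{r-1}$. Hence $k$ is purely transcendental over $k_r$ for large $r$, and the first case applies to $k_r$.
\end{proof}

\begin{lemma}\label{marker}
Let $\sigma$ be an automorphism of $\C$, and suppose $A\subseteq\C$ and $\sigma(A)$ are both semialgebraic. Then $\sa(A)=\sa\big(\sigma(A)\big)$.
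\end{lemma}
\begin{proof}
This is clear if $A$ is finite or cofinite. Otherwise $\R$ is definable in $(\C;+,\cdot,A)$, by Marker's theorem \cite{Ma}. Then $\sigma(\R)$ is a proper semialgebraic subfield of $\C$, so $\sigma(\R)=\R$, and $\sigma$ is the identity or complex conjugation.
\end{proof}

\subsection*{Some differential algebra}

\begin{lemma}\label{normal}
A finite-dimensional constructible set over $k$ is a finite disjoint union of constructible sets over $k$, each in bijection with a set $\{z\in S: z'=f(z)\}$, where $f\in k[Z_1,\dots,Z_l]^l$ and $S$ is Zariski constructible over $k$. These bijections are d-rational over $k$ and their inverses are coordinate projections.
\end{lemma}
\begin{proof}
Let $y$ be a point of the set. Then $k\langle y\rangle=k(y,\dots,y^{(r)})$ for some $r$. Adjoining the inverse of a common denominator for $y^{(r+1)}$ gives a tuple $z=\phi(y)$ extending $y$ with $z'=f(z)$ for a polynomial map $f$. By compactness, finitely many of the conditions ``$\phi(Y)$ is defined and $\phi(Y)'=f(\phi(Y))$'' cover the set; make these pieces disjoint. Modulo $z'=f(z)$ every differential polynomial in $z$ is an ordinary one, so the images of the pieces have the required form.
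\end{proof}

\noindent
For a differential field $L$, the ring $L[\partial]$ is left and right euclidean. So it has a skew field of fractions $L(\partial)$, and matrices over it can be made diagonal by invertible row and column operations. For a differential subfield $k$ of $L$, the module $\Omega_{L/k}$ of K\"ahler differentials is an $L[\partial]$-module with $\partial\,da=da'$. A tuple in $L$ is d-independent over $k$ iff its differentials are $L[\partial]$-independent; see \cite[Ch.~5]{ADH}. We let $\partial$ act on tensor and exterior products over $L$ by the Leibniz rule. It commutes with the exterior derivative.

\begin{lemma}\label{lagr}
Let $\lambda_1,\dots,\lambda_p\in L$ be d-independent over $k$, and let $c_1,\dots,c_p\in L^\times$ satisfy
$$\sum_j d\lambda_j\wedge\frac{dc_j}{c_j}\ \in\ \partial\big(\Lambda^2\Omega_{L/k}\big).$$
Then each $c_j$ is d-algebraic over $k\langle\lambda\rangle$.
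\end{lemma}
\begin{proof}
Put $M=\Omega_{L/k}$, $\bar M=\Omega_{L/k\langle\lambda\rangle}$ and $\omega_j=dc_j/c_j$. Applying the map $\alpha\wedge\beta\mapsto\alpha\otimes\bar\beta-\beta\otimes\bar\alpha$ gives $\sum_jd\lambda_j\otimes\bar\omega_j\in\partial(M\otimes_L\bar M)$. Make $M$ a right $L[\partial]$-module by $\alpha\cdot\partial=-\partial\alpha$. Then
$$(M\otimes_L\bar M)/\partial(M\otimes_L\bar M)\ =\ M\otimes_{L[\partial]}\bar M,$$
and the $d\lambda_j$ are independent in this right module as well. Extending scalars to $L(\partial)$ in both factors shows that each $\bar\omega_j$ vanishes in $L(\partial)\otimes_{L[\partial]}\bar M$.
\end{proof}

\section{An Index Formula}\label{index}

\noindent
\emph{In this section $K$ is a closed $H$-field, $f\in K[Y_1,\dots,Y_n]^n$, and $S$ ranges over the bounded semialgebraic subsets of $K^n$}. Let $\xi$ be the derivation of $K(Y)$ that extends $\partial$ and has $\xi Y_i=f_i$. The set
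$$\Sol(S)\ :=\ \{p\in S:\ p'=f(p)\}$$
is discrete. We shall compute its Euler characteristic semialgebraically.

Order $K(\!(s)\!)$ so that $-s$ is positive and infinitesimal over $K$. For $p\in K^n$ we have the ring morphism
$$\tau_p\colon K[Y]\to K[[s]],\qquad \tau_p(a)\ =\ \sum_j(\xi^ja)(p)\,s^j/j!,$$
which preserves signs on $K$ and turns $\xi$ into $d/ds$. Thus $a\mapsto\operatorname{sign}\tau_p(a)$ is a point of the real spectrum of $K[Y]$. Let $S^-$ be the set of $p$ for which this point satisfies the sign conditions defining $S$. It then satisfies every inequality valid on $S$. Informally, $p\in S^-$ means that the trajectory through $p$ was in $S$ just before it reached $p$.

The map $S\mapsto S^-$ preserves unions, intersections and differences. By noetherianity each $a\in K[Y]$ satisfies an identity
\begin{equation}\label{noeth}
\xi^{r+1}a\ =\ b_0a+b_1\xi a+\cdots+b_r\xi^ra\qquad(b_j\in K[Y]),
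\end{equation}
so $\tau_p(a)$ is zero or has order at most $r$. Hence $S^-$ is semialgebraic and bounded.

\begin{theorem}\label{ind}
$E\big(\Sol(S)\big)=\sa(S^-)$.
\end{theorem}

\noindent
For example, take $K=\T$, $f=-Y$ and $S=[-1,1]$. Then $\Sol(S)=\R e^{-x}$ and $S^-=(-1,1)$. The right-hand side is modeled on the Euler characteristic of the Conley index, and the proof on Wa\.zewski's principle; see \cite{Co}.

\subsection*{Sets without solutions}
Let $g=a/b$ with $a,b\in K[Y]$ be defined on $S$ (that is, $b$ has no zero in $S$) and bounded on $S$. For $p\in S^-$ we then have
$$\tau_p(g)\ =\ g_0(p)+g_1(p)s+\cdots\ \in\ K[[s]],$$
and $g_0\colon S^-\to K$ is semialgebraic. Put $h_g(c):=\sa\big(g_0^{-1}(c)\big)$ for $c\in K$. Then $h_g$ is a step function and $\sa(S^-)=\int h_g\,d\sa$.

\begin{lemma}\label{cross}
Suppose also that $\xi g\ge\kappa$ on $S$, where $0<\kappa\in K$. Then $h_g$ is left continuous at $0$.
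\end{lemma}
\begin{proof}
We first pass to an actual flow over $\R$. Take $\eta>0$ such that $h_g$ is constant on $[-\eta,0)$. Fix an identity \eqref{noeth} for each polynomial $a$ in the descriptions of $S$ and $g$. Let $k\subseteq K$ be a finitely generated field containing $\kappa$, $\eta$, bounds for $S$ and $g$, and the coefficients of $f$ and of all polynomials in these identities. Composing $\partial$ with a $k$-linear projection $K\to k$ gives a derivation $\delta$ of $k$. Using $\delta$ instead of $\partial$ does not change $\xi^ja$ for $j\le r+1$.

By Tarski's theorem, the signs of finitely many elements of $k$ determine the hypotheses of the lemma, the constancy of $h_g$ on $[-\eta,0)$, and the integers
$$h_g(0),\qquad h_g(-\eta),\qquad I:=\int_{(-\infty,0]}h_g\,d\sa.$$
Let $\iota\colon k\to\R$ preserve these signs. For $c\in k$ the series $c_t=\sum_j\iota(\delta^jc)t^j/j!$ converges for small real $t$, by Cauchy's existence theorem, as $k$ is finitely generated. Substituting $c_t$ for $c$ in the defining formulas yields real objects $f_t$, $S_t$, $S_t^-$, $g_t$, $g_{0,t}$, with the same properties and the same integers for all small $|t|$.

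If $y(t)$ is a trajectory of the time-dependent field $f_t$, then the $j$th derivative of $a_t(y(t))$ is $(\xi^ja)_t(y(t))$ for $j\le r+1$. So by \eqref{noeth}, $y(t)\in S_t^-$ iff $y(u)\in S_u$ for all $u<t$ close to $t$. In that case $g_{0,t}(y(t))$ is the limit of $g_u(y(u))$ as $u$ increases to $t$.

Fix a real $\beta$ with $0<\beta<\iota(\kappa)$, and put
$$A_t\ :=\ \{p\in S_t^-:\ g_{0,t}(p)\le\beta t\},\qquad A\ :=\ \{(t,p):\ -\varepsilon<t\le0,\ p\in A_t\},$$
with $\varepsilon>0$ small. While a trajectory stays in $S_t$, the function $g_t(y(t))-\beta t$ increases. Hence the indicator function of $A$ is left continuous along every trajectory.

As $A$ is bounded and $\varepsilon$ is small, the map sending $(t,p)\in A$ to the position at time $0$ of the trajectory through $(t,p)$ is definable in the o-minimal structure $\R_{\mathrm{an}}$. Its fibers are finite unions of half-open intervals, so $A$ has Euler characteristic $0$. Projecting $A$ to the $t$-axis gives $\sa(A_0)=\sa(A_t)$ for small $t<0$. This says that $I=I-h_g(0)+h_g(-\eta)$.
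\end{proof}

\begin{lemma}\label{lyap}
Let $0<u\in\fo$. Suppose $g$ is defined on $S$, with $0<g\le1$ and $\xi g\ge-u^\dagger g$ on $S$. Then $\sa(S^-)=0$.
\end{lemma}
\begin{proof}
Note that $-u^\dagger>0$. Let $p\in S^-$. If $\tau_p(g)$ had order $j>0$, its logarithmic derivative $j/s+\cdots$ would be negative. So $h_g$ is supported in $(0,1]$.

Let $c\in(0,1]$. Then $cu\prec1$, so $(cu)^\dagger<0$, that is, $c'<-u^\dagger c$. For small $\eta>0$ Lemma~\ref{cross} therefore applies to $g-c$ on $S\cap\{g>c-\eta\}$, and shows that $h_g$ is left continuous at $c$. Thus $h_g$ is a $\Z$-linear combination of indicators of half-open intervals, and its integral is $0$.
\end{proof}

\begin{lemma}\label{waz}
If $\Sol(S)=\emptyset$, then $\sa(S^-)=0$.
\end{lemma}
\begin{proof}
Call a semialgebraic set \emph{null} if $\sa(S_1^-)=0$ for all its bounded semialgebraic subsets $S_1$. By compactness it suffices to show that every point $y$ of $S$ in a real closed extension of $K$ lies in a null set defined over $K$.

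If $a(y)=0\ne(\xi a)(y)$ for some $a\in K[Y]$, take the set $\{a=0,\ \xi a\ne0\}$; no $\tau_p$ satisfies these conditions. Otherwise $L=K(y)$ is an ordered differential field extension of $K$ with $y'=f(y)$. By Lemma~\ref{lyap} we are done unless $(gu)^\dagger<0$ for all $g\in L$ with $0<g\le1$ and all positive $u\in\fo$. We show that this last case cannot occur.

Give $L$ the convex valuation ring with maximal ideal $\{b: |b|\le u\text{ for some }u\in\fo\}$. This extends the valuation of $K$, and the assumption says that $b^\dagger<0$ for all nonzero $b\prec1$. Given such a $b$, take $u_1\in\fo$ with $|b|\le u_1^2$; then $b^\dagger<u_1^\dagger<0$. If $a\asymp1$, then $(a^{\pm1}u)^\dagger<0$, so $|a^\dagger|<|u^\dagger|$, for all nonzero $u\in\fo$. As $K$ is ungrounded we can choose $u$ with $u^\dagger\prec u_1^\dagger$, and get $a'\prec b^\dagger$. For $a\prec1$ apply this to $1+a$. Hence $L$ is a pre-$H$-field. By (H1) we obtain $\Sol(S)\ne\emptyset$, a contradiction.
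\end{proof}

\subsection*{Proof of the index formula}
Put $\nu(S):=\sa(S^-)-E\big(\Sol(S)\big)$. This is finitely additive. It vanishes if $\Sol(S)=\emptyset$, and it vanishes on singletons, since $\{p\}^-=\{p\}$ when $p'=f(p)$.

\begin{lemma}\label{resfub}
Suppose $\nu(S)\ne0$, and $g$ is defined on $S$ with $|g|\le1$. Then there are $c\in C_K$, $u\in\fo$ and a semialgebraic $S_1\subseteq S$ such that $\nu(S_1)\ne0$ and $|g-c|\le u$ on $S_1$.
\end{lemma}
\begin{proof}
For $\alpha\preceq1$ in $K$ let $\bar\alpha\in C_K$ be such that $\alpha-\bar\alpha\prec1$. Lemma~\ref{bdd} gives a positive $u\in\fo$ with $|g(p)-\overline{g(p)}|<u/2$ for all $p\in\Sol(S)$. As $\partial$ is decreasing on $\fo$, we get $|\xi g|\le|u'|/2$ on $\Sol(S)$. Removing a set without solutions, we arrange that this inequality holds on $S$.

Write $h_g$ as a $\Z$-linear combination of indicators of closed intervals $[\alpha,\beta]\subseteq[-1,1]$. Increase $u$ within $\fo$ so that $|\alpha-\bar\alpha|,|\beta-\bar\beta|\le u$ for all of them. For $c\in C_K$ put $S_c=S\cap\{|g-c|\le u\}$. Since $u'<0$, $s<0$ and $|g_1|\le|u'|/2$, we have
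$$S_c^-\ =\ \{p\in S^-:\ |g_0(p)-c|\le u\}.$$
Now $[\alpha,\beta]$ meets $[c-u,c+u]$ iff $\bar\alpha\le c\le\bar\beta$, and nonempty closed bounded intervals have Euler characteristic $1$. Hence
$$\int_{c\in C_K}\sa(S_c^-)\,dE\ =\ \int h_g\,d\sa\ =\ \sa(S^-).$$
Also $\Sol(S)$ is the disjoint union of the $\Sol(S_c)$. So $\nu(S)=\int_{c\in C_K}\nu(S_c)\,dE$, and some $\nu(S_c)$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ind}]
We may assume $K$ is countable. Suppose $\nu(S)\ne0$. Using Lemma~\ref{resfub}, construct a sequence $S\supseteq S_1\supseteq S_2\supseteq\cdots$ with all $\nu(S_j)\ne0$ such that:
\begin{enumerate}
\item each point of $K^n$ is outside some $S_j$;
\item for all $a,b\in K[Y]$, some $S_j$ is either disjoint from $\{b\ne0,\ |a|\le|b|\}$, or contained in $\{b\ne 0,\ |a/b-c|\le u\}$ for some $c\in C_K$, $u\in\fo$.
\end{enumerate}
Each $\Sol(S_j)$ is nonempty, so these sets have a common point $y$ in an elementary extension of $K$. By (2), $K(y)$ is a d-algebraic $H$-field extension of $K$ with constant field $C_K$. By (1) it is proper. This contradicts (H2).
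\end{proof}

\begin{cor}\label{theta}
Let $(X_c)$ be a constructible family over $\Q$, and let $c=a+b\ii\in K[\ii]^m$, with $a,b\in K^m$, be such that $X_c$ is finite-dimensional. Then $(a,b)$ satisfies a quantifier-free formula $\theta$ in the language of ordered differential rings with the following property. If $(\tilde a,\tilde b)$ satisfies $\theta$ in a closed $H$-field $\tilde K$ and $\tilde c=\tilde a+\tilde b\ii$, then $X_{\tilde c}$ is finite-dimensional and
$$E\big(X_{\tilde c}(\tilde K[\ii])\big)\ =\ E\big(X_c(K[\ii])\big).$$
\end{cor}
\begin{proof}
Put $k=\Q\langle a,b\rangle$. By Lemma~\ref{normal} and separation of real and imaginary parts, the right-hand side is a sum of terms $E\big(\{p\in S_0: p'=f(p)\}\big)$, with $f$ polynomial and $S_0$ semialgebraic over $k$. By Lemma~\ref{bdd} and Theorem~\ref{ind}, such a term equals $\sa(S_N^-)$ for all sufficiently large $N\in K$, where $S_N=S_0\cap[-N,N]^n$.

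Treating $N$ as a differential indeterminate, choose the identities \eqref{noeth} over $k\langle N\rangle$. Then $\sa(S_N^-)$ is determined by the signs of finitely many differential polynomials in $N$ over $k$. Write these as polynomials in $N,N^\dagger,N^{\dagger\dagger},\dots$. For large $N$ in any closed $H$-field, the sign of such a polynomial is that of its lexicographically leading coefficient; see \cite[Section 16.6]{ADH}.

This computation uses only finitely many polynomial equations and inequalities among $a,b$ and their derivatives. (For the use of Lemma~\ref{normal} this follows from quantifier elimination for differentially closed fields.) Let $\theta$ be their conjunction.
\end{proof}

\section{Localization}\label{loc}

\noindent
\emph{From now on $\T$ carries the derivation $\partial=x^2\frac{d}{dx}$}. It is still a closed $H$-field, and $s:=-1/x$ satisfies $s'=1$. A field embedding $\iota\colon k\to\C$ of a differential field $k$ thus gives the \emph{Taylor embedding} of differential fields
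$$k\to\T[\ii],\qquad a\ \mapsto\ \sum_j\iota(a^{(j)})\,s^j/j!.$$

\subsection*{A tower of subfields}
We refer to \cite[Appendix A]{ADH} for the construction of $\T$ and its group $\fM$ of transmonomials. For $j\in\Z$ define $x_j$ by $x_0=x$ and $x_{j+1}=\exp x_j$. Recall that $\T$ is a directed union of Hahn fields $\R[[\fG]]$, each closed under $\partial$, and each with some $x_{-n}$ in the least nontrivial archimedean class of $\fG$.

Let $\fM_j$ be the convex subgroup of $\fM$ generated by $x_j$, so $\fm\in\fM_{j+1}$ iff $\log\fm\preceq x_j$. Let $\fL\subseteq\fM_0$ be the group generated by the rational powers of $x_0,x_{-1},x_{-2},\dots$. Put
$$\fN_j\ :=\ \fL\,\fM_j\quad(j\in\Z),\qquad \fN_{-\infty}\ :=\ \bigcap_j\fN_j\ =\ \fL.$$
The last equality holds because the support of any given $\log\fm$ is disjoint from $\fM_j$ for $j\ll0$. For $j\in\Z\cup\{-\infty\}$, let $F_j$ be the field of series in $\T[\ii]$ with support in $\fN_j$. Then $\C(\!(s)\!)\subseteq F_{-\infty}$ and $\bigcup_jF_j=\T[\ii]$.

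If $\fm\in\fN_{j+1}$, then $\log\fm\in F_j$, and induction on exponential height gives $\fm^\dagger\in F_j$. So the $F_j$ are differential subfields. Moreover, each character $\alpha\colon\fN_{j+1}/\fN_j\to\C^\times$ defines an automorphism
$$\sigma_\alpha\colon\ \sum_{\fm}c_\fm\fm\ \mapsto\ \sum_{\fm}c_\fm\alpha(\fm)\fm$$
of the differential field $F_{j+1}$ over $F_j$. As $\fN_j$ is divisible, $\alpha(\fm)$ can be prescribed arbitrarily for a given $\fm\notin\fN_j$. This is a complex form of the exponential torus; see \cite{ADHaut} for the real one and its history.

\begin{lemma}\label{newt}
Each $F_j$ is $\omega$-free and newtonian.
\end{lemma}
\begin{proof}
$F_j$ is a d-valued field of $H$-type, and it is the directed union of the spherically complete grounded d-valued fields $\C[[\fG\cap\fN_j]]$. By \cite[Theorem 15.0.1 and Corollary 11.7.15]{ADH} it suffices to show that $\partial F_j=F_j$. Let $y\in\T[\ii]$ with $y'\in F_j$. If $y\in F_{i+1}\setminus F_i$ with $i\ge j$, then some $\sigma_\alpha y-y$ is a nonzero constant with support disjoint from $\fN_i$, which is absurd. So $y\in F_j$.
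\end{proof}

\noindent
The next lemma is a growth bound of the kind due to Rosenlicht \cite{Ro}.

\begin{lemma}\label{growth}
If $j\ge0$, $g\in\T[\ii]$ and $\ord(g/F_j)\le r$, then $g\in F_{j+4r}$.
\end{lemma}
\begin{proof}
Let the \emph{level} of $g\ne0$ be the least $i\ge0$ such that its dominant monomial is in $\fM_i$. If $g$ has level $i\ge2$, then $x_{i-2}'\prec g^\dagger\preceq x_{i-1}'$, so $g^\dagger$ has level $i-1$ or $i-2$. If $g$ had level $>j+2r$, the first $r+1$ terms of $g,g^\dagger,g^{\dagger\dagger},\dots$ would have distinct levels $>j$, and so be algebraically independent over $F_j$. Thus $g$ has level $\le j+2r$.

Suppose $g\in F_{i+1}\setminus F_i$ with $i\ge j+4r$. Then some $\sigma_\alpha g-g$ has level $i+1$ and order $\le2r$ over $F_j$, contradicting what we just proved.
\end{proof}

\subsection*{Discarding exponentials}
Let $F$ be one of the $F_j$ and let $Z$ be a finite-dimensional constructible set over $F$, in $n$ variables. An \emph{$F$-subset of $Z$} is a subset of $Z(\T[\ii])$ defined by a Boolean combination of conditions
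$$P(y)\ \preceq\ \fm\,Q(y)\qquad(P,Q\in F\{Y\},\ \fm\in\fM).$$
Here $\fm$ need not lie in $F$. For such a set $X$ we put $X[P\sim a]:=\{y\in X: P(y)\sim a\}$, where ``$\sim0$'' means ``$=0$''; likewise for $X[P\asymp\fm]$. These are $F$-subsets if $a\in F$ and $\fm\in\fM\cup\{0\}$. We say that $Z$ \emph{localizes to $F$} if $E(X)=0$ for every $F$-subset $X$ of $Z$ with $X\cap F^n=\emptyset$.

\begin{lemma}\label{descent}
Let $\nu$ be a finitely additive $\Z$-valued function on the $F$-subsets of $Z$, with $\nu(\{p\})=0$ for $p\in Z(F)$. Suppose that whenever $\nu(X)\ne0$ and $P\in F\{Y\}$, there is $a\in F$ with $\nu\big(X[P\sim a]\big)\ne0$. Then $\nu=0$.
\end{lemma}
\begin{proof}
Suppose $\nu(X_0)\ne0$. Take a countable elementary substructure $F'$ of the valued differential field $F$, over which $Z$ is defined, such that $a$ can be found in $F'$ whenever $P\in F'\{Y\}$ and $X$ is cut out of $X_0$ by quantifier-free conditions over $F'$. We obtain $X_0\supseteq X_1\supseteq\cdots$ with all $\nu(X_i)\ne0$, such that each point of $Z(F')$ is outside some $X_i$, and each $P\in F'\{Y\}$ satisfies $P\sim a$ on some $X_i$ for some $a\in F'$.

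The $X_i$ have a common point $y$ in $K[\ii]^n$ for some elementary extension $K$ of $\T$. Then $F'\langle y\rangle$ is a proper immediate d-algebraic asymptotic extension of $F'$. But $F'$ is $\omega$-free and newtonian with divisible value group, so it has no such extension, by \cite[Theorem 14.0.2]{ADH}.
\end{proof}

\noindent
Let $\sigma$ be an automorphism of the differential field $F$ with $\sigma a\asymp a$ for all $a$. For an $F$-subset $X$ of $Z$, let $\sigma X$ be the $F$-subset of $\sigma Z$ obtained by applying $\sigma$ to the coefficients of the differential polynomials in some description of $X$. Then $(\sigma X)\cap F^n=\sigma(X\cap F^n)$.

\begin{lemma}\label{inv}
If $Z$ and $\sigma Z$ localize to $F$, then $E(\sigma X)=E(X)$.
\end{lemma}
\begin{proof}
By hypothesis $\nu(X):=E(\sigma X)-E(X)$ depends only on $X\cap F^n$. It is finitely additive, and vanishes if $X$ has at most one point in $F^n$. We check the remaining hypothesis of Lemma~\ref{descent}.

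Let $\nu(X)\ne0$ and $P\in F\{Y\}$. Apply Lemma~\ref{classes} to the disjoint union of $X$ and $\sigma X$, with weights $-1$ and $1$, classifying points by the valuation of $P$ and of $\sigma P$, respectively. This gives $\fm\in\fM\cup\{0\}$ with $\nu\big(X[P\asymp\fm]\big)\ne0$. That set has a point in $F^n$, so $\fm\in F$. If $\fm=0$, we are done. Otherwise the semialgebraic functions
$$h(c)=E\big(X[P\sim c\fm]\big),\qquad h^\sigma(c)=E\big((\sigma X)[\sigma P\sim c\,\sigma\fm]\big)$$
on $\C^\times$ have different integrals. By Lemma~\ref{marker} there is $c$ with $h(c)\ne h^\sigma(\sigma c)$, that is, $\nu\big(X[P\sim c\fm]\big)\ne0$.
\end{proof}

\begin{prop}\label{local}
Let $j\in\Z\cup\{-\infty\}$. Every finite-dimensional constructible set $Z$ over $F_j$ localizes to $F_j$.
\end{prop}
\begin{proof}
By Lemma~\ref{growth}, $Z(\T[\ii])\subseteq F_i^n$ for large $i$, and then $Z$ localizes to $F_i$. Suppose $i\ge j$ is an integer and $Z$ localizes to $F_{i+1}$. Let $X$ be an $F_i$-subset with $E(X)\ne0$, and let $P\in F_i\{Y\}$. By Lemma~\ref{classes} there is $\fm\in\fM\cup\{0\}$ with $E\big(X[P\asymp\fm]\big)\ne0$.

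Any such $\fm$ lies in $F_{i+1}$. If $\fm\notin F_i$, then Lemma~\ref{inv} for $F_{i+1}$ and the $\sigma_\alpha$ shows that $E\big(X[P\sim c\fm]\big)$ is independent of $c\in\C^\times$. Since $E(\C^\times)=0$, this gives $E\big(X[P\asymp\fm]\big)=0$. So $\fm\in F_i$, and by (H4) we have $E\big(X[P\sim c\fm]\big)\ne0$ for some $c\in\C^\times$.

Now let $X_0$ be an $F_i$-subset without points in $F_i^n$. We have shown that Lemma~\ref{descent} applies to $\nu(X)=E(X\cap X_0)$. Hence $E(X_0)=0$, and $Z$ localizes to $F_i$. This settles the case $j\in\Z$.

For $j=-\infty$ and $X,P$ over $F_{-\infty}$, the above shows that $\fm\in F_i$ for all integers $i$. So $\fm\in F_{-\infty}$, and Lemma~\ref{descent} applies as before.
\end{proof}

\subsection*{Independence of the embedding}

\begin{lemma}\label{indep}
Let $X$ be finite-dimensional and constructible over $k$, and embed the differential field $k$ into $K[\ii]$, with $K$ a closed $H$-field. Then $E\big(X(K[\ii])\big)$ depends neither on $K$ nor on the embedding.
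\end{lemma}
\begin{proof}
We may assume $X=X_c$ and $k=\Q\langle c\rangle$. Write $c=a+b\ii$ and take $\theta$ as in Corollary~\ref{theta}. By Lemma~\ref{arch} there is a field embedding $\Q\langle a,b\rangle\to\R$ whose Taylor embedding into $\T$ preserves $\theta$. So it suffices to compare Taylor embeddings of $k$ into $\T[\ii]$.

Any two field embeddings $k\to\C$ differ by an automorphism of $\C$. Acting on coefficients, this is an automorphism of the differential field $F_{-\infty}$, since the derivatives of the monomials in $\fL$ have rational coefficients. Now apply Lemma~\ref{inv} and Proposition~\ref{local}.
\end{proof}

\noindent
Every countable differential field has a Taylor embedding. So Lemma~\ref{indep} defines an integer $e(X):=E\big(X(\T[\ii])\big)$ for each finite-dimensional $X$, in particular for those in $\Def(\U)$. We record two properties of this count.
\begin{enumerate}
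\item[(e1)] If $(X_c)$ is a constructible family over $\Q$ and $X_c$ is finite-dimensional, then $c$ lies in a constructible set over $\Q$ all of whose points $\tilde c$ give a finite-dimensional $X_{\tilde c}$ with $e(X_{\tilde c})=e(X_c)$.
\item[(e2)] $e$ is additive, $e(C^l)=1$, and $e(X)=\int_Ye\big(f^{-1}(y)\big)\,de$ for definable maps $f\colon X\to Y$ of finite-dimensional sets. So $e$ is multiplicative and invariant under definable bijections.
\end{enumerate}
For (e1), take the formulas $\theta$ of Corollary~\ref{theta} for all realizations, in all $K[\ii]$, of the quantifier-free type of $c$, and use compactness. For (e2), note that $f$ is piecewise d-rational, so maps $X(\T[\ii])$ into $Y(\T[\ii])$, and apply (H4), Lemma~\ref{indep} and (e1).

\section{Counting Critical Points}\label{crit}

\noindent
Let $Y=(Y_1,\dots,Y_n)$, $0\ne Q\in\U\{Y\}$, $A=\U\{Y\}[1/Q]$, and let $U$ be the constructible set given by $Q\ne0$. A \emph{chart} of $A$ is a tuple $P=(P_1,\dots,P_p)$ of units of $A$ which, with their inverses, generate $A$ as a differential $\U$-algebra. We call $A$ \emph{very affine} if it has a chart. Below, $k$ is a countable differential subfield of $\U$ over which all data are defined, including the identities expressing that $P$ is a chart.

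For $y\in U(L)$, with $L$ a differential field extension of $k$, let $\Omega_y$ be the free $L[\partial]$-module on $dY_1,\dots,dY_n$. For $G\in k\{Y\}[1/Q]$ and $\mu\in L$ put
$$dG=\sum_{i,r}\frac{\partial G}{\partial Y_i^{(r)}}(y)\,\partial^rdY_i\in\Omega_y,\qquad
G_y^*(\mu)=\Big(\sum_r(-\partial)^r\Big(\mu\,\frac{\partial G}{\partial Y_i^{(r)}}(y)\Big)\Big)_{i\le n}\in L^n.$$
Integration by parts identifies $\Omega_y/\partial\Omega_y$ with $L^n$, and the class of $\mu\,dG$ with $G_y^*(\mu)$.

Let $P$ be a chart, and let $\lambda=(\lambda_1,\dots,\lambda_p)\in\U^p$ be d-independent over $k$. The Euler--Lagrange equations of $\sum_j\lambda_j\log P_j$ define the constructible set
$$\Crit_\lambda(P)\ :=\ \Big\{y\in U:\ \sum_j\lambda_j\frac{dP_j}{P_j}\in\partial\Omega_y\Big\}.$$
It is finite-dimensional by Lemma~\ref{nondeg} below, and we put
$$\ML(P)\ :=\ e\big(\Crit_\lambda(P)\big).$$
By Lemma~\ref{indep} this does not depend on $k$, on $\lambda$, or on the order of the $P_j$.

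\medskip\noindent
{\bf Example.} Let $n=1$ and $P=(Y,Y')$. In terms of $q=\lambda_2y/y'$ the equations are $q'=\lambda_1+\lambda_2$ and $y^\dagger=\lambda_2/q$. So $\Crit_\lambda(P)$ maps onto a coset of $C$ with cosets of $C^\times$ as fibers, and $\ML(P)=0$. This will give $\chi(\U\setminus C)=0$.

\subsection*{Lagrange multipliers}
Call $R=(R_1,\dots,R_l)\in A^l$ \emph{transversal} if at every point $y$ of $U$ the $dR_i$ with $R_i(y)=0$ are linearly independent in $\Omega_y$. Fix such an $R$, and put
$$\Psi(y,\mu)\ :=\ \Big(\sum_jP_{j,y}^*\big(\lambda_j/P_j(y)\big)+\sum_iR_{i,y}^*(\mu_i),\ \ \mu_1R_1(y),\ \dots,\ \mu_lR_l(y)\Big)$$
for $y\in U$ and $\mu=(\mu_1,\dots,\mu_l)$. Let $W$ be the constructible set defined by $\Psi=0$. For $l=0$ it is $\Crit_\lambda(P)$.

\begin{lemma}\label{nondeg}
Let $(y,\mu)$ be a point of $W$ and $L=k\langle\lambda,y,\mu\rangle$. Then:
\begin{enumerate}
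\item[(i)] $L$ is d-algebraic over $k\langle\lambda\rangle$;
\item[(ii)] for each $i$, exactly one of $\mu_i$ and $R_i(y)$ is zero;
\item[(iii)] the linearization of $\Psi$ at $(y,\mu)$ is invertible over $L(\partial)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $L(\partial)$-space $V=L(\partial)\otimes_{L[\partial]}\Omega_{L/k}$ is spanned by the $n+l+p$ elements $dy,d\mu,d\lambda$, and the $d\lambda_j$ are independent in it. Differentiating the first $n$ equations gives $n$ relations among these generators. Their $d\lambda$-part is the adjoint of the matrix expressing the $dP_j/P_j$ in the basis $dY$. That matrix has a left inverse because $P$ is a chart, so the $d\lambda$-parts of the $n$ relations are independent.

We also have the relations $d\mu_i=0$ if $\mu_i=0$, and $dR_i=0$ if $R_i(y)=0$. There is at least one of these for each $i$. They do not involve $d\lambda$, and by transversality they are independent. Since $\dim V\ge p$, there is exactly one for each $i$, which is (ii). Moreover $d\lambda$ is a basis of $V$, which is (i), and our $n+l$ relations span all relations. By (ii) the last $l$ of them are nonzero multiples of the $d(\mu_iR_i)$. Setting $d\lambda=0$ gives (iii).
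\end{proof}

\noindent
The tuple $(P,R)$ is a chart of $A[1/R_1\cdots R_l]$. Let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_l)$ be d-independent over $k\langle\lambda\rangle$. Setting $\mu_i=\varepsilon_i/R_i(y)$ identifies $\Crit_{\lambda,\varepsilon}(P,R)$ with the set $W_\varepsilon$ defined by $\Psi=(0,\varepsilon)$. We now let $\varepsilon$ tend to $0$. In algebraic geometry this degeneration is familiar from the theory of characteristic cycles \cite{Gi}.

\begin{prop}\label{cons}
$\ML(P,R)=e(W)$.
\end{prop}

\noindent
We shall choose $\varepsilon$ extremely small, and match the points of $W$ with those points of $W_\varepsilon$ that involve no monomials steeper than $\varepsilon$. Localization takes care of the other points of $W_\varepsilon$.

\subsection*{Choosing the small parameter}
Assume $l\ge1$. Take $b=(b_1,\dots,b_l)$ d-independent over $k\langle\lambda\rangle$, and identify $k\langle\lambda,b\rangle$ with its image in $\C(\!(s)\!)$ under a Taylor embedding. Let $r$ bound the orders of the points of $W$ over $k\langle\lambda\rangle$ and of $W_b$ over $k\langle\lambda,b\rangle$. Put
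$$N\ :=\ 4r+2,\qquad t\ :=\ 1/x_N,\qquad \varepsilon\ :=\ tb.$$
As $t$ is d-algebraic over $\Q$, the tuple $\varepsilon$ is d-independent over $k\langle\lambda\rangle$. So $r$ also bounds the orders of the points of $W_\varepsilon$ over $k\langle\lambda,\varepsilon\rangle$. By Lemma~\ref{growth}, all points of $W(\T[\ii])$ have coordinates in $F_{N-2}$.

Let $F^\flat$ be the field of series in $\T[\ii]$ whose monomials $\fm$ satisfy $\log\fm\prec\log t$. It is a differential field with $t^\dagger\in F_{N-1}\subseteq F^\flat\subseteq F_N$. Each $g\in F_N$ is a Hahn series $\sum_{\rho\in\R}g_\rho t^\rho$ with coefficients in $F^\flat$, and
$$g'\ =\ \sum_\rho(g_\rho'+\rho t^\dagger g_\rho)\,t^\rho.$$
Let $w(g)$ be the least exponent occurring in $g$. Then $w$ is a valuation on $F_N$ with $w(g')\ge w(g)$, and its differential residue field is $F^\flat$.

We have $g^\dagger\prec t^\dagger$ for nonzero $g\in F^\flat$, and $a\prec t^\dagger$ for $a\in F_{N-2}$. Hence, if $B\in F_{N-2}[\partial]$ is nonzero with leading term $a\partial^d$, then
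\begin{equation}\label{asy}
B(gt^\rho)\ \sim\ a(\rho t^\dagger)^d\,gt^\rho\qquad(0\ne g\in F^\flat,\ 0\ne\rho\in\R).
\end{equation}

\subsection*{No critical point escapes}

\begin{lemma}\label{escape}
Let $(y,\mu)\in W_\varepsilon(F_N)$. Then $w\ge0$ on $1/Q(y)$ and on all coordinates of $(y,\mu)$. Hence the residue of $(y,\mu)$ is a point of $W$.
\end{lemma}
\begin{proof}
Put $L=k\langle\lambda,\varepsilon,y\rangle$, and let $c_jt^{\rho_j}$ be the leading term of $P_j(y)$, with $c_j\in F^\flat$. We first show that \emph{the $c_j$ are d-algebraic over $k\langle\lambda\rangle$}.

The Euler--Lagrange equations say that $\sum_j\lambda_j\,dP_j/P_j+\sum_i\varepsilon_i\,dR_i/R_i$ lies in $\partial\Omega_{L/k}$, where $P_j,R_i$ are evaluated at $y$. Taking the exterior derivative gives
\begin{equation}\label{symp}
\sum_jd\lambda_j\wedge\frac{dP_j}{P_j}+\sum_id\varepsilon_i\wedge\frac{dR_i}{R_i}\ \in\ \partial\big(\Lambda^2\Omega_{L/k}\big).
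\end{equation}
Let $k'=k\langle t^\dagger\rangle$, a d-algebraic extension of $k$, and $M=\Omega_{F^\flat/k'}$. The map
$$D\colon F_N\to M(\!(t^{\R})\!),\qquad \sum_\rho g_\rho t^\rho\ \mapsto\ \sum_\rho dg_\rho\,t^\rho,$$
is a derivation over $k$. It commutes with $\partial$, because $dt^\dagger=0$ in $M$. So it induces a map $\Lambda^2\Omega_{L/k}\to(\Lambda^2M)(\!(t^\R)\!)$ commuting with $\partial$.

If $g$ has leading coefficient $c$, then $Dg/g$ is $dc/c$ plus terms with positive exponents. Also $D\varepsilon_i=t\,db_i$. The coefficient of $t^0$ in the image of \eqref{symp} therefore gives
$$\sum_jd\lambda_j\wedge\frac{dc_j}{c_j}\ \in\ \partial(\Lambda^2M).$$
By Lemma~\ref{lagr} the $c_j$ are d-algebraic over $k'\langle\lambda\rangle$, hence over $k\langle\lambda\rangle$.

\medskip\noindent
Next let $\bar L\subseteq F^\flat$ be the residue field of $L$ for $w$. We claim that \emph{every $g\in\bar L$ that is d-algebraic over $k\langle\lambda\rangle$ lies in $F_{N-2}$}. We have $k\langle\lambda,\varepsilon\rangle=k_1(\varepsilon_1)$, where
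$$k_1\ :=\ k\langle\lambda,\ \varepsilon_1^\dagger,\ b_2/b_1,\dots,b_l/b_1\rangle\ \subseteq\ F^\flat.$$
As $w(\varepsilon_1)=1$, the residue field of $k\langle\lambda,\varepsilon\rangle$ is $k_1$. So $\bar L$ has transcendence degree at most $r$ over $k_1$. The $l$ displayed generators of $k_1$ over $k\langle\lambda\rangle$ are d-independent over $k\langle\lambda\rangle$, hence over $k\langle\lambda,g\rangle$. Thus $\ord(g/k\langle\lambda\rangle)=\ord(g/k_1)\le r$, and Lemma~\ref{growth} proves the claim.

The residue of $P_j(y)^\dagger$ is $c_j^\dagger+\rho_jt^\dagger$. By the claim it lies in $F_{N-2}$. Since $c_j^\dagger\prec t^\dagger$, this forces $\rho_j=0$. As $P$ is a chart, $w\ge0$ on $1/Q(y)$ and on the coordinates of $y$. The residue $\bar y$ of $y$ is a point of $U$ with $P_j(\bar y)=c_j$. So its coordinates are d-algebraic over $k\langle\lambda\rangle$, and lie in $F_{N-2}$ by the claim.

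\medskip\noindent
Finally, suppose $\rho:=\min_iw(\mu_i)<0$. Let $\tilde\mu_i\in F^\flat t^\rho$ be the term of $\mu_i$ with exponent $\rho$. If $R_i(\bar y)\ne0$, then $w(\mu_i)=1$ and $\tilde\mu_i=0$. The terms of exponent $\rho$ in the first $n$ equations give
$$\sum_{R_i(\bar y)=0}R_{i,\bar y}^*(\tilde\mu_i)\ =\ 0.$$
By transversality the matrix of this system has a left inverse over $F_{N-2}(\partial)$. So each $\tilde\mu_i$ is annihilated by a nonzero element of $F_{N-2}[\partial]$, and is zero by \eqref{asy}. This contradicts the choice of $\rho$.
\end{proof}

\subsection*{Conservation of the count}

\begin{lemma}\label{lift}
Each $z_0\in W(\T[\ii])$ is the residue of exactly one point of $W_\varepsilon(F_N)$.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the linearization of $\Psi$ at $z_0$. By Lemma~\ref{nondeg}(iii), it has a diagonal form over $k\langle\lambda,z_0\rangle[\partial]\subseteq F_{N-2}[\partial]$ with nonzero diagonal entries. So by \eqref{asy}, $\mathcal L$ is injective on $(F^\flat t^\rho)^{n+l}$ for $\rho>0$. If two distinct points of $W_\varepsilon(F_N)$ had residue $z_0$, then $\mathcal L$ would annihilate the leading term of their difference. This proves uniqueness.

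Take one of the Hahn fields $\C[[\fG]]$ exhausting $\T[\ii]$ that contains $x$, $t$ and the coordinates of $z_0$. Then $H=\C[[\fG]]\cap F^\flat$ is a spherically complete differential field containing $t^\dagger$, and $H[[t]]\subseteq F_N$. Let $B$ be one of the diagonal entries above, with leading term $a\partial^d$, and let $j\ge1$. By \eqref{asy}, the additive map
$$H\to H,\qquad g\ \mapsto\ B(gt^j)\big/\big(a(jt^\dagger)^dt^j\big),$$
differs from the identity by a contraction, so it is surjective. Thus $\mathcal L$ is surjective on $(Ht^j)^{n+l}$. We can therefore solve $\Psi\big(z_0+\sum_{j\ge1}z_jt^j\big)=(0,bt)$ for $z_j\in H^{n+l}$ by recursion on $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cons}]
Let $X$ be the set of $(y,\mu)\in W_\varepsilon(\T[\ii])$ such that $1/Q(y)$ and all coordinates are $\prec x_{N-1}$. It is an $F_N$-subset of $W_\varepsilon$, and it contains $W_\varepsilon(F_N)$ by Lemma~\ref{escape}. So $e(W_\varepsilon)=E(X)$ by Proposition~\ref{local}.

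The elements of $\T[\ii]$ that are $\preceq$ some element of $F^\flat$ form a differential ring, and truncation is a differential ring morphism from it onto $F^\flat$ extending the residue map of $w$. This gives a map $\pi\colon X\to W(\T[\ii])$. The points of $W(\T[\ii])$ have coordinates in $F_{N-2}$, so $\pi(z)$ is the unique $z_0\in W(\T[\ii])$ with $z-z_0\prec1/x_{N-1}$ in each coordinate. Hence $\pi$ is definable in $\T$ and its fibers are $F_N$-subsets of $W_\varepsilon$.

By Lemma~\ref{lift} each fiber has exactly one point over $F_N$, so its Euler characteristic is $1$ by Proposition~\ref{local}. By (H4), $E(X)=E\big(W(\T[\ii])\big)=e(W)$.
\end{proof}

\subsection*{Deletion and restriction}
A tuple $R$ of units is transversal, and for it $W=\Crit_\lambda(P)\times\{0\}$. So any two charts $P,\tilde P$ of $A$ satisfy $\ML(P)=\ML(P,\tilde P)=\ML(\tilde P)$, and we denote this integer by $\ML(A)$. We also count the zero ring as very affine, with $\ML(0)=0$, and we write $A_g$ for $A[1/g]$.

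Let $B=\U\{Y,Z\}[1/Q]$ be very affine, with $Z$ a single indeterminate. Let $f$ be a d-rational function of $Y$ whose denominator is a unit of $B$. Substituting $f$ for $Z$ gives a very affine localization $B|_f$ of $\U\{Y\}$.

\begin{cor}\label{delres}
$\ML(B_{Z-f})=\ML(B)+\ML(B|_f)$.
\end{cor}
\begin{proof}
Take a chart $P$ of $B$ and put $R=Z-f$. Then $dY_1,\dots,dY_n,dR$ is a basis of each $\Omega_{(y,z)}$, so $R$ is transversal. By Lemma~\ref{nondeg}(ii), $W$ is the disjoint union of its parts $\mu=0$ and $R=0$. The first is $\Crit_\lambda(P)$. On $R=0$, consider the condition $\sum_j\lambda_j\,dP_j/P_j+\mu\,dR\in\partial\Omega_{(y,z)}$. Its $dY$-components say that $y\in\Crit_\lambda(P|_f)$, and its $dR$-component determines $\mu$. Now use Proposition~\ref{cons}.
\end{proof}

\section{Proof of the Theorem}\label{proof}

\noindent
Corollary~\ref{delres} concerns only graphs. An extra variable turns it into a statement about arbitrary differential hypersurfaces.

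\begin{lemma}\label{rel}
Let $A$ be very affine and $f\in A$. Then
$$\ML(A)-\ML(A_f)=\ML(A_{1-f})-\ML(A_{f(1-f)}),\qquad \ML(A_{f'})=\ML(A_{ff'}).$$
\end{lemma}
\begin{proof}
Let $G\in A\{Z\}$ be divisible by $Z-1$, so that $B=A\{Z\}[1/G]$ is very affine. Compute $\ML(B_{Z(Z-f)})$ by Corollary~\ref{delres}, inverting $Z$ and $Z-f$ in either order:
$$\ML(B)+\ML(A_{G(0)})+\ML(A_{fG(f)})\ =\ \ML(B)+\ML(A_{G(f)})+\ML(A_{fG(0)}).$$
The choice $G=Z-1$ gives the first identity. The choice $G=(Z-1)(Z'-f')$, for which $G(0)=f'$ and $G(f)=0$, gives the second.
\end{proof}

\noindent
For $Q\in\U\{Y_1,\dots,Y_n\}$ put
$$U_Q\ :=\ \{y\in(\U^\times)^n:\ Q(y)\ne0\},\qquad \ML(Q)\ :=\ \ML\big(\U\{Y\}[1/Y_1\cdots Y_nQ]\big).$$
For $n=0$ and $Q\ne0$ this gives $\ML(Q)=1$.

\begin{lemma}\label{add}
There is a unique finitely additive $\Z$-valued function $\chi$ on the definable subsets of $(\U^\times)^n$ such that $\chi(U_Q)=(-1)^n\ML(Q)$ for all $Q$.
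\end{lemma}
\begin{proof}
Let $\Lambda$ be the commutative ring generated by symbols $u_Q$, for $Q\in\U\{Y\}$, subject to $u_1=1$, $u_{QR}=u_Qu_R$ and $u_Q^2=u_Q$. It is a monoid ring, and $u_Q\mapsto(-1)^n\ML(Q)$ extends to an additive map $\Lambda\to\Z$. By Lemma~\ref{rel} this map vanishes on the ideal $J$ generated by the idempotents
$$u_0,\qquad u_{R'}(1-u_R),\qquad u_{R+S}(1-u_R)(1-u_S).$$
For the last of these, invert $R+S$ and take $f=R/(R+S)$.

The ring $\Lambda/J$ is obtained from a ring freely generated by commuting idempotents by killing idempotents. So it is the ring of locally constant $\Z$-valued functions on the compact space of its morphisms to $\Z$. These morphisms correspond to the prime differential ideals of $\U\{Y\}$, via $\{Q: u_Q\mapsto0\}$. As $\U$ is existentially closed, the ideals of points of $\U^n$ are dense in this space. Hence $\Lambda/J$ is the ring of definable functions $\U^n\to\Z$ with finite image, $u_Q$ being the indicator of $\{Q\ne0\}$. This gives existence and uniqueness.
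\end{proof}

\noindent
The space $\U^n$ is the disjoint union of $2^n$ coordinate tori. For definable $X\subseteq\U^n$ we define $\chi(X)$ as the sum of the values given by Lemma~\ref{add} to the intersections of $X$ with these tori. Then $\chi$ is additive and invariant under permutations of coordinates, and $\chi(X\times\{0\})=\chi(X)$. We verify the claims of Theorem~\ref{thm}.

\subsection*{Bijections and products}
We first show that if $f$ is a d-rational function whose denominator has no zero on $X\subseteq\U^n$, then the graph of $f|_X$ has the same $\chi$ as $X$. This is clear where $f=0$. By additivity we may therefore assume that $X=U_Q$ and that $f$ is a unit of $A=\U\{Y\}[1/Y_1\cdots Y_nQ]$. Put $B=A\{Z\}[1/Z]$, so $B|_f=A$. By Corollary~\ref{delres} the graph has Euler characteristic
$$(-1)^{n+1}\big(\ML(B)-\ML(B_{Z-f})\big)\ =\ (-1)^n\ML(A)\ =\ \chi(X).$$
Definable maps are piecewise d-rational. So by additivity and iteration, the graph of any definable map has the same $\chi$ as its domain. Applying this to a bijection and to its inverse gives (ii). In particular $\chi=1$ on singletons.

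If $Q_1$ and $Q_2$ have disjoint variables, the critical set for $Q_1Q_2$ is the product of those for $Q_1$ and $Q_2$. Hence $\chi(U_{Q_1}\times U_{Q_2})=\chi(U_{Q_1})\chi(U_{Q_2})$ by (e2), and (i) follows by additivity.

\subsection*{Definability}
It suffices to prove (iii) for a family $(U_{Q_a})$, with $Q$ a differential polynomial over $\Q$ in $a$ and $Y$. We have $\ML(Q_a)=e\big(\Crit_\lambda(Y,Q_a)\big)$ for $\lambda$ d-independent over $\Q\langle a\rangle$. By (e1) the right-hand side keeps its value on a constructible set over $\Q$ containing $(a,\lambda)$. The $\tilde a$ such that $(\tilde a,\tilde\lambda)$ lies in this set for $\tilde\lambda$ d-independent over $\Q\langle\tilde a\rangle$ form a constructible set over $\Q$. So $\ML(Q_a)$ is a locally constant function of the type of $a$, and (iii) follows by compactness.

\subsection*{Fubini over a base of finite rank}
Let $V=\{z\in\U^l: z'=f(z)\}$ with $f$ a polynomial map, and let $X\subseteq V\times\U^n$ be definable, with sections $X_z\subseteq\U^n$. We claim that
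\begin{equation}\label{fub}
\chi(X)\ =\ \int_{z\in V}\chi(X_z)\,de.
\end{equation}
By (ii) and Lemma~\ref{normal}, the case $n=0$ shows that $\chi=e$ on finite-dimensional sets, and the general case then gives (iv).

Translating the coordinates of $V$ by an element that is d-transcendental over the parameters, we arrange $V\subseteq(\U^\times)^l$. By additivity we may assume $X=U_Q\cap(V\times\U^n)$ with $0\ne Q\in\U\{Z,Y\}$. Take the chart $P=(Z,Y,Q)$ and put $R_i=Z_i'-f_i(Z)$. For each $S\subseteq\{1,\dots,l\}$ the tuple $R_S=(R_i)_{i\in S}$ is transversal.

Split the set $W$ belonging to $R_S$ into the parts $W_I$, $I\subseteq S$, on which $\mu_i\ne0$ exactly for $i\in I$. Apart from zero coordinates, $W_I$ does not depend on $S$. By inclusion--exclusion and Proposition~\ref{cons},
$$\chi(X)\ =\ (-1)^{l+n}\sum_S(-1)^{|S|}\sum_{I\subseteq S}e(W_I)\ =\ (-1)^ne\big(W_{\{1,\dots,l\}}\big).$$
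By Lemma~\ref{nondeg}(ii), $W_{\{1,\dots,l\}}$ is the set of all $(z,y,\mu)$ with $(z,y)\in X$ that satisfy the Euler--Lagrange equations with multipliers $\mu$.

The $Y$-components of these equations say that $y\in\Crit_\lambda\big(P(z,Y)\big)$. The $Z$-components form a linear system $\mu'=M\mu+v$, with $M,v$ depending on $(z,y)$, whose solution set is in definable bijection with $C^l$. Each $z\in V$ is d-algebraic over $k$, so $\lambda$ is d-independent over $k\langle z\rangle$. By (e2) the fiber of $W_{\{1,\dots,l\}}$ over $z$ therefore has count $\ML\big(Q(z,Y)\big)=(-1)^n\chi(X_z)$. Another application of (e2) gives \eqref{fub}.

\subsection*{Comparison with known cases}
Let $Q\ne0$ be an ordinary polynomial. Then $\Crit_\lambda(Y,Q)$ is the set of critical points of \eqref{master} in the usual sense, for generic $\lambda$. By \cite[Theorem 1]{Hu} it is finite, of cardinality $(-1)^n$ times the usual Euler characteristic of the smooth very affine variety $U_Q$. This gives the first part of (v), by additivity.

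By (i)--(iv) the restriction of $\chi$ to $\Def(C)^{\mathrm f}$ is a $\Z$-valued Fubini measure. There is only one, by \cite[Theorem 1.1 and Section 5]{Dr}. This completes the proof of Theorem~\ref{thm}. Corollary~\ref{php} is immediate from (i) and (ii).

\section{Consequences and Limitations}\label{last}

\subsection*{Algebraic varieties}
Definable bijections between algebraic varieties may involve derivatives, as in $(y,z)\mapsto(y,z+y')$. They nevertheless respect the classical invariant, by (ii) and (v):

\begin{cor}
If $V_1,V_2$ are algebraic varieties over $\U$ and some bijection $V_1(\U)\to V_2(\U)$ is definable in the differential field $\U$, then $V_1$ and $V_2$ have the same Euler characteristic.
\end{cor}

\subsection*{No Fubini measure in infinite rank}

\begin{prop}\label{nofub}
There is no Fubini measure on $\Def(\U)$ with values in a nonzero commutative ring.
\end{prop}
\begin{proof}
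Let such a measure take the values $u$ on $\U$ and $c$ on $C$. Consider the surjections
$$y\mapsto y'\colon\U\to\U,\qquad y\mapsto y'+y^2\colon\U\to\U,\qquad y\mapsto y^\dagger\colon\U^\times\to\U.$$
Their fibers are in definable bijection with $C$, $\mathbb P^1(C)$ and $C^\times$, respectively. (The solutions of $y'+y^2=a$ are the $z^\dagger$ with $z\ne 0$ and $z''=az$.) So $u=cu$, $u=(c+1)u$ and $u-1=(c-1)u$. The first two equations give $u=0$, and then the third gives $1=0$.
\end{proof}

\subsection*{Two questions}
Corollary~\ref{php} does not decide whether every injective definable map $X\to X$ is surjective, since an infinite set can have Euler characteristic $0$. We also leave open whether the Euler characteristic $E$ of \cite{Dr} extends from the discrete definable sets of $\T$ to all its definable sets so as to satisfy (i) and (ii). Our use of the complex field, through $E(\C^\times)=0$, seems essential in Proposition~\ref{local}.

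\begin{thebibliography}{99}

\bibitem{ADH} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Stud., vol. 195, Princeton University Press, 2017.

\bibitem{ADHdim} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Dimension in the realm of transseries}, in: Ordered Algebraic Structures and Related Topics, Contemp. Math., vol. 697, Amer. Math. Soc., 2017, 23--39.

\bibitem{ADHaut} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{The group of strong automorphisms of the differential field of transseries}, arXiv:2611.06520.

\bibitem{CH} R. Cluckers, D. Haskell, \emph{Grothendieck rings of $\Z$-valued fields}, Bull. Symbolic Logic \textbf{7} (2001), 262--269.

\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conf. Ser. in Math., vol. 38, Amer. Math. Soc., 1978.

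\bibitem{D} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, London Math. Soc. Lecture Note Ser., vol. 248, Cambridge University Press, 1998.

\bibitem{Dr} L. van den Dries, \emph{Extending Fubini measures}, arXiv preprint, December 2025.

\bibitem{FK} J. Franecki, M. Kapranov, \emph{The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. \textbf{104} (2000), 171--180.

\bibitem{Gi} V. Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. \textbf{84} (1986), 327--402.

\bibitem{Hu} J. Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. \textbf{149} (2013), 1245--1266.

\bibitem{KS} J. Kraj\'{\i}\v{c}ek, T. Scanlon, \emph{Combinatorics with definable sets: Euler characteristics and Grothendieck rings}, Bull. Symbolic Logic \textbf{6} (2000), 311--330.

\bibitem{Ma} D. Marker, \emph{Semialgebraic expansions of $\mathbf C$}, Trans. Amer. Math. Soc. \textbf{320} (1990), 581--592.

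\bibitem{OT} P. Orlik, H. Terao, \emph{The number of critical points of a product of powers of linear functions}, Invent. Math. \textbf{120} (1995), 1--14.

\bibitem{Ro} M. Rosenlicht, \emph{The rank of a Hardy field}, Trans. Amer. Math. Soc. \textbf{280} (1983), 659--671.

\end{thebibliography}

\end{document}
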